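\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hilb}{Hilb}
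\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\title[Generators and nested Hilbert schemes on surface singularities]{Generators of ideals and nested Hilbert schemes of points on simple surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By work of Gyenge--N\'emethi--Szendr\H{o}i and Nakajima, the Euler characteristics of the Hilbert schemes of points of a complex simple surface singularity are given by the character of the basic representation of an affine Lie algebra at a torsion point. We compute the two-variable series which also records the minimal number of generators of an ideal. It is the same character, evaluated on an explicit one-parameter family of non-diagonal elements of the loop group. The formula holds for every rational double point in every characteristic, and it lifts to the Grothendieck ring of varieties as a trace for the quantum affine algebra. We also extend the theta function formula to nested Hilbert schemes with arbitrary gaps, and find it in closed form when the gap is one point.
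\end{abstract}

\maketitle
\tableofcontents

\section{Rational double points and their Hilbert schemes}

\subsection{Hilbert schemes, generators and generating series}

Let $(R,\fm)$ be the complete local ring of a rational double point over an algebraically closed field $\Bbbk$ of any characteristic. Its type is a root system $\Delta$ of type $A_n$, $D_n$ or $E_n$. If $\Bbbk=\CC$, then $R=\CC[[x_1,x_2]]^\Gamma$ for a finite subgroup $\Gamma<\mathrm{SL}(2,\CC)$. In small characteristic, $R$ need not be such a quotient and is not determined by $\Delta$ \cite{Art}. We attach three kinds of Hilbert scheme to $R$, always with the reduced structure.

The \emph{coarse Hilbert scheme} $\Hilb^m(R)$ parametrizes ideals $I\subset R$ of colength $m$. It is stratified by the minimal number of generators:
\[
\Hilb^m(R)=\bigsqcup_{g\ge1}\Hilb^m_g(R),\qquad \Hilb^m_g(R)=\{I:\dim I/\fm I=g\}.
\]
For $\bl=(0<l_1<\dots<l_r)$, the \emph{nested Hilbert scheme} $\Hilb^{m,\bl}(R)$ parametrizes chains of ideals $I_0\supset I_1\supset\dots\supset I_r$ of colengths $m,m+l_1,\dots,m+l_r$.

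For the third kind, let $M_0=R,M_1,\dots,M_n$ be the indecomposable reflexive $R$-modules; they are indexed by the vertices of the affine Dynkin diagram \cite{AV}. Put $A=\mathrm{End}_R(\bigoplus_i M_i)$, with idempotents $e_i$ and simple right modules $S_i$, and put $P=e_0A$. For $v\in\NN^{n+1}$, the \emph{orbifold Hilbert scheme} $\Hilb^v(A)$ is the projective variety of submodules $J\subset P$ such that $P/J$ has finite length and contains $S_i$ with multiplicity $v_i$. It has strata $\Hilb^v_g(A)$, for $g\in\NN^{n+1}$, on which the numbers
\[ g_i(J)=\dim\Hom_A(J,S_i) \]
are constant. Over $\CC$, the algebra $A$ is Morita equivalent to $\CC[[x_1,x_2]]\rtimes\Gamma$ \cite{Aus}. Then $J$ is a $\Gamma$-invariant ideal of $\CC[[x_1,x_2]]$, and $g(J)$ is the representation spanned by its minimal generators.

Let $\LL=[\mathbb{A}^1]$. Write $(y;\LL)_g=\prod_{j=0}^{g-1}(1-y\LL^j)$, $(q)_\infty=\prod_{m\ge1}(1-q^m)$ and $\bq^v=q_0^{v_0}\cdots q_n^{v_n}$.

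\begin{definition}
(a) The \emph{motivic orbifold} and \emph{motivic coarse generating series}, with coefficients in $K_0(\mathrm{Var}_\Bbbk)[\LL^{-1}]$, are
\[
\bZ_A(\bq,\by)=\sum_{v,g}[\Hilb^v_g(A)]\,\bq^v\prod_{i=0}^n(-y_i;\LL)_{g_i},\qquad
\bZ_R(q,y)=\sum_{m,g}[\Hilb^m_g(R)]\,q^m(-y;\LL)_g .
\]
(b) The \emph{coarse} and \emph{nested generating series} are
\[
Z_R(q,y)=\sum_{m,g}\chi\bigl(\Hilb^m_g(R)\bigr)q^m(1+y)^g,\qquad
Z_R^{\bl}(q)=\sum_m\chi\bigl(\Hilb^{m,\bl}(R)\bigr)q^m .
\]
\end{definition}

The polynomials $(-y;\LL)_g$ form a basis of $\ZZ[\LL^{\pm1}][y]$, so the series in (a) determine the class of every stratum. Over $\CC$, the scaling action on $\CC^2/\Gamma$ gives $Z_R(q,0)=\sum_m\chi(\Hilb^m(\CC^2/\Gamma))q^m$.

\begin{remark}\label{rem:smooth}
For a plane curve singularity, the series $Z_R(q,y)$ is, after a change of variables, the one that Oblomkov and Shende \cite{OS} related to the HOMFLY polynomial of the link. The number of generators supplies the second variable of that polynomial.

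At a smooth point of a surface, counting partitions by corners gives $Z_R(q,y)=(q)_\infty^{-1}\prod_{m\ge0}(1+yq^m)$. There one also has Cheah's formula $Z_R^{(1)}(q)=(1-q)^{-1}(q)_\infty^{-1}$ \cite{Che}. Fasola, Graffeo, Lewa\'nski and Ricolfi \cite{FGLR} proved that, at a smooth point, $Z_R^{\bl}(q)/Z_R(q,0)$ is a rational function for every $\bl$.
\end{remark}

\subsection{Characters of the basic representation}

Let $\fg\supset\fh$ be the complex simple Lie algebra of type $\Delta$ and a Cartan subalgebra. We write $Q$ for the root lattice, $W$ for the Weyl group, $\hgt$ for the height, $\theta$ for the highest root and $h$ for the Coxeter number. Roots have square length $2$. Put
\[ \zeta=\exp\Bigl(\frac{2\pi \sqrt{-1}}{h+1}\Bigr), \]
and let $\zeta^\rho$ be the element of the adjoint group $G_{\rm ad}$ that acts on the weight $\gamma\in Q$ by $\zeta^{\hgt\gamma}$. The known result concerns the value $y=0$.

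\begin{theorem}[\cite{GNS,Nak}]\label{thm:known}
If $\Bbbk=\CC$, then $Z_R(q,0)=(q)_\infty^{-n-1}\sum_{\gamma\in Q}\zeta^{\hgt\gamma}q^{(\gamma,\gamma)/2}$.
\end{theorem}

Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS} proved this in types $A$ and $D$ and conjectured it in type $E$; type $A$ goes back to \cite{DS,Tod}. Nakajima \cite{Nak} proved the conjecture, using \cite{CGGS} and a case-by-case computation of quantum dimensions. His method was extended to other quiver varieties in \cite{BGS}. We will not use Theorem~\ref{thm:known}.

Let $\widehat\fg=\fg[t^{\pm1}]\oplus\CC K$ be the affine Lie algebra, with Chevalley generators $E_i,F_i$ $(0\le i\le n)$, Cartan matrix $C$ and primitive imaginary root $\delta\in\NN^{n+1}$. For $v,v'\in\ZZ^{n+1}$ put
\[
(v,v')=v\cdot Cv',\qquad \lambda(v)=(1,0,\dots,0)-Cv,\qquad d(v)=v_0-\tfrac12(v,v),\qquad \bar v=v-v_0\delta\in Q,
\]
and put $q=\bq^\delta$. Let $V=\bigoplus_vV_v$ be the basic representation, where $V_v$ has weight $\Lambda_0-\sum_i v_i\alpha_i$. Let $V^u=\bigoplus_v V^u_v$ be the basic representation of the quantum affine algebra with parameter $u$, where $u^2=\LL$. Using divided powers, define endomorphisms of $V_v^u$ by
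\[
X_i(y)=\sum_{k\ge0}\bigl(y\,u^{\lambda_i(v)-1}\bigr)^k\,E_i^{(k)}F_i^{(k)} .
\]
Our first result gives the classes of all the strata.

\begin{theorem}\label{thm:orb}
For every rational double point,
\[
\bZ_A(\bq,\by)=\prod_{m\ge1}\frac1{1-\LL^{m-1}q^m}\cdot\sum_v \LL^{d(v)}\bq^v\,\Tr\bigl(X_0(y_0)\cdots X_n(y_n)\,\big|\,V^u_v\bigr).
\]
The series $\bZ_R(q,y)$ is obtained by setting $q_0=q$, $y_0=y$, and $q_i=1$, $y_i=-1$ for $i\ne0$.
\end{theorem}

Our second result is the two-variable form of Theorem~\ref{thm:known}. Let $D$ act on $V_v$ by $v_0$. For an operator $X$ on $V$, let $\Tr_V(q^DX)$ be the sum over $v$ of $q^{v_0}$ times the trace of the block $V_v\to V_v$ of $X$. Let $\cO\subset\CC(q)$ be the ring of functions whose poles in $\CC$ lie at $0$ and at roots of unity.

\begin{theorem}\label{thm:coarse}
Let $a=(e^{E_1}e^{-F_1})\cdots(e^{E_n}e^{-F_n})$. For every rational double point the following hold.
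\begin{enumerate}
\item The coarse generating series is
\[ Z_R(q,y)=(q)_\infty^{-1}\,\Tr_V\bigl(q^D\,e^{E_0}e^{yF_0}\,a\bigr). \]
\item The element $a$ is conjugate to $\zeta^\rho$ in $G_{\rm ad}$.
\item There are series $c\in y\,\cO[[y]]$ and $\xi\in \fh\otimes y\,\cO[[y]]$, depending only on $\Delta$, such that
\[ Z_R(q,y)=\frac{e^{c}}{(q)_\infty^{n+1}}\sum_{\gamma\in Q}\zeta^{\hgt\gamma}\,e^{(\xi,\gamma)}\,q^{(\gamma,\gamma)/2}. \]
\end{enumerate}
\end{theorem}

Thus the substitution $q_1=\dots=q_n=\zeta$ of \cite{GNS} is the constant term of a substitution $q_i=\zeta e^{(\xi,\alpha_i)}$ which, up to the factor $e^c$, computes the whole two-variable series. No root of unity appears in (1); the number $h+1$ arises as the order of $a$. Our third result concerns nested Hilbert schemes.

\begin{theorem}\label{thm:nested}
For every rational double point the following hold.
\begin{enumerate}
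\item For every $\bl$ there is a polynomial $p_{\bl}(\gamma)$ on $Q$ with coefficients in $\cO$ such that
\[ Z_R^{\bl}(q)=\frac1{(q)_\infty^{n+1}}\sum_{\gamma\in Q}p_{\bl}(\gamma)\,\zeta^{\hgt\gamma}\,q^{(\gamma,\gamma)/2}. \]
\item For chains of colengths $m,m+1$ one can take
\[
p_{(1)}(\gamma)=\frac{1+q^h}{1-q^{h+1}}-\sum_{\alpha\in\Delta}\frac{c_\alpha\,(\alpha,\gamma)}{1-\zeta^{\hgt\alpha}q},\qquad
c_\alpha=\prod_{\substack{\beta\in\Delta\\(\alpha,\beta)>0}}\bigl(1-\zeta^{\hgt\beta}\bigr)^{-(\alpha,\beta)} .
\]
\item The quotient $Z_R^{(1)}(q)/Z_R(q,0)$ is not a rational function.
\end{enumerate}
\end{theorem}

So the rationality theorem of \cite{FGLR} fails at every rational double point, and (1) takes its place. For general $\bl$ we do not have a closed expression for $p_{\bl}$.

\begin{example}
In type $A_1$, with $(\frac j3)$ the Legendre symbol, part (2) reads
\[
Z_R^{(1)}(q)=\frac{(1+q^2)\sum_{j\in\ZZ}\zeta^jq^{j^2}+2(1-q^2)\sum_{j\ge1}(\frac j3)\,j\,q^{j^2}}{(1-q^3)\,(q)_\infty^2}
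=1+3q+8q^2+15q^3+27q^4+\cdots
\]
Indeed, there are $1,1,3,5,9$ monomial ideals of colength $0,\dots,4$, and they have $1,3,8,15,27$ minimal generators in total.
\end{example}

\begin{remark}
Theorem~\ref{thm:orb} is proved by showing that both sides obey one recursion. The geometric side views a pair of submodules as a point of a Grassmannian in two ways. This device is familiar from \cite{ES,NY} for smooth surfaces and, one vertex at a time, from \cite{Nak98}. At $u=1$, the algebraic side expresses the invariance of characters under the factorization dynamics on Coxeter double Bruhat cells \cite{HKKR,Wil}.
\end{remark}

\subsection{Conventions and structure of the paper}

We write $\chi$ for the compactly supported $\ell$-adic Euler characteristic. It is the value at $u=1$ of the virtual Poincar\'e polynomial, a ring homomorphism $K_0(\mathrm{Var}_\Bbbk)\to\ZZ[u]$ that sends a smooth projective variety to $\sum_i b_i\,(-u)^i$; see the appendix of \cite{Nic}. All fibrations below are Zariski locally trivial over strata, so wild ramification plays no role. For $s\in\ZZ$ and $k\in\NN$ we put
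\[
\qbin sk=\prod_{j=1}^k\frac{u^{s-j+1}-u^{-s+j-1}}{u^j-u^{-j}},\qquad \binom sk_{\!\LL}=u^{k(s-k)}\qbin sk .
\]

Section~\ref{sec:orb} proves Theorem~\ref{thm:orb}. Section~\ref{sec:a} identifies the conjugacy class of $a$, and Section~\ref{sec:coarse} completes the proof of Theorem~\ref{thm:coarse}. Theorem~\ref{thm:nested} is proved in Section~\ref{sec:nested}, with the help of a Lie-theoretic computation given in Appendix~\ref{app}.

\section{The orbifold Hilbert scheme}\label{sec:orb}

\subsection{Tops and socles}

We use two facts about $A$, valid in all characteristics. First, by \cite{Aus,AR}, the module $S_i$ has a minimal projective resolution
\[ 0\to e_iA\to\bigoplus_{j\ne i}(e_jA)^{\oplus(-C_{ij})}\to e_iA\to S_i\to0 . \]
Hence $\Ext^1(S_i,S_i)=0$, and the Euler form of modules of finite length is the form $(\ ,\ )$ on their dimension vectors. Second, $A$ is a symmetric $R$-order of global dimension two, so $\Ext^2(N',N)\cong\Hom(N,N')^*$ for modules of finite length \cite[\S\S2--3]{IR}.

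\begin{lemma}\label{lem:euler}
If $J\in\Hilb^v(A)$ and $N$ has finite length and dimension vector $\nu$, then
\[ \dim\Hom(J,N)-\dim\Hom(N,P/J)=\nu\cdot\lambda(v). \]
In particular $g(J)=s(J)+\lambda(v)$, where $s_i(J)=\dim\Hom(S_i,P/J)$.
\end{lemma}

\begin{proof}
The exact sequence
\[ 0\to\Hom(P/J,N)\to\Hom(P,N)\to\Hom(J,N)\to\Ext^1(P/J,N)\to0 \]
gives $\dim\Hom(J,N)=\nu_0-(v,\nu)+\dim\Ext^2(P/J,N)$. Now apply the duality.
\end{proof}

Since $Pe_0=R$, there is a morphism $\Hilb^v(A)\to\Hilb^{v_0}(R)$, $J\mapsto Je_0$. We have $J\supset\fm^{v_0}P$, so only finitely many $v$ with a given $v_0$ occur.

\begin{lemma}\label{lem:lift}
The map $J\mapsto Je_0$ induces a piecewise isomorphism
\[ \bigsqcup_{v_0=m}\Hilb^v_{(g,0,\dots,0)}(A)\longrightarrow\Hilb^m_g(R). \]
\end{lemma}

\begin{proof}
By Nakayama's lemma, $g_1(J)=\dots=g_n(J)=0$ if and only if $J=Je_0A$. So $J=IP$ is the only such submodule with $Je_0=I$. It satisfies $(J\,\mathrm{rad}A)e_0=I\fm$, whence $g_0(J)=\dim I/\fm I$. This argument works over every extension field of $\Bbbk$, and a morphism that is bijective on points over all fields is a piecewise isomorphism.
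\end{proof}

\subsection{The recursion}

For $k\in\NN^{n+1}$, let $N(v,k)$ be the class of the variety of pairs $J'\subset J$ with $J\in\Hilb^v(A)$ and $J/J'\cong\bigoplus_iS_i^{k_i}$. It is zero if $v\notin\NN^{n+1}$. Put
\[ w(v,k)=2d(v)+k\cdot\lambda(v)-k\cdot k . \]

\begin{proposition}\label{prop:rec}
Each of the functions
\[ t(v,k)=u^{-w(v,k)}N(v,k),\qquad T(v,k)=\Tr\bigl(E_0^{(k_0)}F_0^{(k_0)}\cdots E_n^{(k_n)}F_n^{(k_n)}\,\big|\,V_v^u\bigr) \]
is a solution of
\begin{equation}\label{eq:rec}
f(v,k)=\sum_{0\le j\le k}\ \prod_{i}\qbin{\lambda_i(v)}{k_i-j_i}\,f(v-j,j).
\end{equation}
\end{proposition}

\begin{proof}
Write $\lambda=\lambda(v)$. Project a pair to its larger or to its smaller member. Over each stratum, either projection is a product of Grassmann bundles, formed from the top of $J$ or from the socle of $P/J'$. By Lemma~\ref{lem:euler},
\begin{equation}\label{eq:two}
N(v,k)=\sum_g[\Hilb^v_g(A)]\prod_i\binom{g_i}{k_i}_{\!\LL},\qquad
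N(v-j,j)=\sum_g[\Hilb^v_g(A)]\prod_i\binom{g_i-\lambda_i}{j_i}_{\!\LL}.
\end{equation}
The $\LL$-Vandermonde identity, which also holds for negative $\lambda_i$, now gives
\begin{equation}\label{eq:vand}
N(v,k)=\sum_{0\le j\le k}\ \prod_i\LL^{j_i(\lambda_i-k_i+j_i)}\binom{\lambda_i}{k_i-j_i}_{\!\LL}\,N(v-j,j).
\end{equation}
The coefficient of $N(v-j,j)$ equals $u^{(k+j)\cdot(\lambda-k+j)}\prod_i\qbin{\lambda_i}{k_i-j_i}$. From $d(v-j)=d(v)-j\cdot\lambda-\frac12(j,j)$ and $\lambda(v-j)=\lambda+Cj$ we get
\[ w(v-j,j)=2d(v)-j\cdot\lambda-j\cdot j,\qquad w(v,k)-w(v-j,j)=(k+j)\cdot(\lambda-k+j). \]
This proves \eqref{eq:rec} for $t$.

On $V^u_v$ we have the commutation relation \cite[23.1.3]{Lus}
\[ E_i^{(k_i)}F_i^{(k_i)}=\sum_{j_i=0}^{k_i}\qbin{\lambda_i}{k_i-j_i}F_i^{(j_i)}E_i^{(j_i)} . \]
Put $\mathbf E=E_0^{(j_0)}\cdots E_n^{(j_n)}$ and $\mathbf F=F_0^{(j_0)}\cdots F_n^{(j_n)}$. Since $E_i$ commutes with $F_{i'}$ for $i\ne i'$,
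\[ \Tr\Bigl(\prod_iF_i^{(j_i)}E_i^{(j_i)}\,\Big|\,V^u_v\Bigr)=\Tr(\mathbf{FE}\,|\,V^u_v)=\Tr(\mathbf{EF}\,|\,V^u_{v-j})=T(v-j,j). \]
This proves \eqref{eq:rec} for $T$.
\end{proof}

By induction on $|v|=\sum_i v_i$, a solution of \eqref{eq:rec} that vanishes for $|v|\ll0$ is determined by its values at $k=0$. In particular $T(v,k)\in\ZZ[u^{\pm1}]$. As $\dim V_v^u=\dim V_v$ \cite{Lus}, its value at $u=1$ is the corresponding trace on $V_v$.

\subsection{Initial values}

By \cite[\S12.13]{Kac}, $\dim V_v$ is the coefficient of $q^{d(v)}$ in $(q)_\infty^{-n}$. Equivalently,
\begin{equation}\label{eq:char}
\sum_v\dim V_v\;\bq^v=(q)_\infty^{-n}\sum_{\gamma\in Q}q^{(\gamma,\gamma)/2}\bq^\gamma .
\end{equation}

\begin{proposition}\label{prop:init}
We have $\sum_v t(v,0)\,\bq^v=\prod_{m\ge1}(1-\LL^{-1}q^m)^{-1}\sum_v\dim V_v\;\bq^v$.
\end{proposition}

\begin{proof}
If $v\ne0$, then $P/J$ has nonzero socle, so $\prod_i(1;\LL)_{s_i(J)}=0$. By the $\LL$-binomial theorem and \eqref{eq:two},
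\[ \sum_j(-1)^{|j|}\,\LL^{\sum_ij_i(j_i-1)/2}N(v-j,j)=0 . \]
This relation, \eqref{eq:vand} and $N(0,0)=1$ determine all $N(v,k)$ by induction on $|v|$. They show that $N(v,k)$ is a Laurent polynomial in $\LL$ which depends only on $\Delta$. It therefore suffices to compute the virtual Poincar\'e polynomial of $\Hilb^v(A)$ for $\Bbbk=\CC$.

Then $\Hilb^v(A)$ is the central fibre of the smooth equivariant Hilbert scheme $\Hilb^v([\CC^2/\Gamma])$. The inclusion is a homotopy equivalence, by the scaling action. The fibre is projective, so its cohomology is pure, and we only need its Betti numbers. The variety $\Hilb^v([\CC^2/\Gamma])$ is empty if $d(v)<0$. Otherwise it is diffeomorphic to the Hilbert scheme of $d(v)$ points on the minimal resolution of $\CC^2/\Gamma$; see \cite[\S1(i)]{Nak}. By G\"ottsche's formula \cite{GS}, $N(v,0)$ is thus the coefficient of $q^{d(v)}$ in
\[ \prod_{m\ge1}(1-\LL^{m-1}q^m)^{-1}(1-\LL^mq^m)^{-n}. \]
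Divide by $\LL^{d(v)}$ and use $d(v-m\delta)=d(v)-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orb}]
Write $\prod_m(1-\LL^{-1}q^m)^{-1}=\sum_m\pi_mq^m$. Since $\lambda(v-m\delta)=\lambda(v)$, the function $\sum_m\pi_mT(v-m\delta,k)$ solves \eqref{eq:rec}. It agrees with $t(v,k)$ at $k=0$ by Proposition~\ref{prop:init}, hence for all $k$. By \eqref{eq:two} and the $\LL$-binomial theorem, the coefficient of $\bq^v\by^k$ in $\bZ_A$ is
\[ u^{k\cdot k-|k|}N(v,k)=\sum_m\pi_m\LL^m\cdot\LL^{d(v-m\delta)}\,u^{k\cdot\lambda(v)-|k|}\,T(v-m\delta,k). \]
This is the first assertion. The second follows from Lemma~\ref{lem:lift}, since $(1;\LL)_g=0$ for $g>0$.
\end{proof}

\section{The root of unity}\label{sec:a}

In this section we prove Theorem~\ref{thm:coarse}(2). Let $G$ be the simply connected group of $\fg$. In either $G$ or $G_{\rm ad}$, we write $H$ for the maximal torus, $B^\pm$ for the opposite Borel subgroups and $U^\pm$ for their unipotent radicals.

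\subsection{The Steinberg section}\label{sub:St}

For $z=(z_1,\dots,z_n)\in\CC^n$, let $b_i\in G$ be the image of $\left(\begin{smallmatrix}z_i&-1\\1&0\end{smallmatrix}\right)$ under the $i$-th simple root homomorphism, and put $b(z)=b_n\cdots b_1$. For a suitable representative $\dot s_i$ of the simple reflection,
\begin{equation}\label{eq:bi}
b_i=e^{z_iE_i}\dot s_i,\qquad b_i^{-1}=e^{z_iF_i}\dot s_i^{-1}.
\end{equation}
By Steinberg's theorem \cite[Theorems 1.4 and 7.9]{Ste}, every $b(z)$ is regular, and $z\mapsto b(z)$ induces an isomorphism $\CC^n\cong H/W$. For $z_i=1$, matrix multiplication gives $b_i^{-1}=e^{E_i}e^{-F_i}$. Hence
\[ a=b(1,\dots,1)^{-1}, \]
and $a$ is regular. Moving the $\dot s_i^{-1}$ in \eqref{eq:bi} to the right, we also see that
\begin{equation}\label{eq:red}
b_{i_1}^{-1}\cdots b_{i_l}^{-1}\in U^-\dot w\quad\text{if $w=s_{i_1}\cdots s_{i_l}$ is reduced,}
\end{equation}
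for some representative $\dot w$ of $w$.

\subsection{The order of \texorpdfstring{$a$}{a}}

\begin{proposition}\label{prop:order}
In $G_{\rm ad}$ we have $a^{h+1}=1$.
\end{proposition}

\begin{proof}
Colour the vertices of the finite Dynkin diagram by signs so that neighbours differ. Let $E_\pm$ and $F_\pm$ be the sums of the $E_i$ and $F_i$ of each colour. Then $E_\pm$ commutes with $F_\mp$. Put
\[ a_\pm=e^{E_\pm}e^{-F_\pm},\qquad x_\pm=e^{E_\pm}e^{-F_\mp},\qquad x=x_-x_+=e^{-E_+}(a_+a_-)e^{E_+}. \]
The diagram is a tree, and the factors of $a$ at non-adjacent vertices commute. So $a$ is conjugate to $a_+a_-$ \cite[V, \S6.1, Lemma 1]{Bou}, and hence to $x$.

Let $s_\pm$ be the product of the simple reflections of each colour. Both alternating products of $h$ factors $s_\pm$ are reduced expressions of the longest element $w_0$ \cite[V, \S6, Exercise 2]{Bou}. By \eqref{eq:red}, both alternating products $a_\epsilon a_{-\epsilon}\cdots a_{\epsilon'}$ of $h$ factors lie in $U^-\dot w_0H$. Regrouping the exponentials gives
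\[ e^{-F_{-\epsilon}}\,(a_\epsilon a_{-\epsilon}\cdots a_{\epsilon'})\,e^{E_{-\epsilon'}}=x_\epsilon x_{-\epsilon}\cdots x_{-\epsilon'}, \]
with $h+1$ factors on the right. So both alternating products of $h+1$ factors $x_\pm$ carry $B^+$ to $B^-$ in the flag variety.

Let $\sigma\in H$ act by $-1$ on all simple root spaces. Then $\sigma x_\pm\sigma=x_\pm^{-1}$. Therefore $\iota_-=x_-\sigma$ and $\iota_+=\sigma x_+$ are involutions, and $x=\iota_-\iota_+$. Let $r,r'$ be the two alternating products of $h+1$ factors $\iota_\pm$. They differ from the products just considered only by factors $\sigma$ at the ends, so they too carry $B^+$ to $B^-$. Each of $r^{-1}r'$ and $r'r^{-1}$ equals $x^{\pm(h+1)}$. Thus $x^{h+1}$ fixes both $B^+$ and $B^-$, and lies in $H$.

Let $v_i$ be a highest weight vector of the $i$-th fundamental representation. If $i$ has colour $\pm$, then $x^{\pm1}$ carries the line of $v_i$ to the line of $v_i\mp F_iv_i$. The element $x^{h+1}$ fixes the first line and commutes with $x$, so it fixes the second. Hence $\alpha_i(x^{h+1})=1$ for all $i$.
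\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}(2)]
We recall why $G_{\rm ad}$ has only one regular class of order dividing $h+1$; compare \cite{Kac81}. Such a class contains $\exp(2\pi\sqrt{-1}\,\eta/(h+1))$ for a coweight $\eta$ such that the integers $m_i=\alpha_i(\eta)$ and $m_0=h+1-\theta(\eta)$ are nonnegative. By regularity they are positive. Since $\sum_i\delta_im_i=h+1$ and $\sum_i\delta_i=h$, they all equal $1$, except that $m_j=2$ at one vertex with $\delta_j=1$. The extended affine Weyl group permutes these vertices transitively, so we may assume $j=0$. The element is then $\zeta^\rho$.
\end{proof}

\section{The coarse Hilbert scheme}\label{sec:coarse}

\subsection{The character formula}\label{sub:char}

The simple roots are linearly independent. So the part of $\prod_i e^{E_i}e^{y_iF_i}$ that preserves weight spaces is
\begin{equation}\label{eq:diag}
\sum_k\by^k\prod_iE_i^{(k_i)}F_i^{(k_i)} .
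\end{equation}
Thus Theorem~\ref{thm:coarse}(1) is the value at $u=1$ of the formula for $\bZ_R$ in Theorem~\ref{thm:orb}.

Fix an element of $G$ that conjugates $\zeta^\rho$ to $a$ in $G_{\rm ad}$. It transports the root decomposition to a decomposition
\begin{equation}\label{eq:roots}
\fg=\bigoplus_{\alpha\in\Delta\cup\{0\}}\fg'_\alpha,\qquad \Ad(a)|_{\fg'_\alpha}=\zeta^{\hgt\alpha},
\end{equation}
and identifies $\fh$ with $\fg'_0$. For $X\in U(\widehat\fg)$ put $\langle X\rangle=\Tr_V(q^DXa)$. By \eqref{eq:char}, for $X$ in the symmetric algebra of $\fg'_0$,
\begin{equation}\label{eq:cartan}
\langle X\rangle=(q)_\infty^{-n}\sum_{\gamma\in Q} X(\gamma)\,\zeta^{\hgt\gamma}q^{(\gamma,\gamma)/2},
\end{equation}
while $\langle X\rangle=0$ for $X\in\fg'_\alpha$ with $\alpha\ne0$. Let $\kappa$ be conjugation by $aq^D$. It fixes $K$ and acts on $\fg'_\alpha\otimes t^{-j}$ by $\zeta^{\hgt\alpha}q^j$. Cyclicity of the trace gives
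\begin{equation}\label{eq:cyc}
\langle X'X\rangle=\langle X\,\kappa(X')\rangle .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}(3)]
Put $y=\eta^2$, so that $(q)_\infty Z_R(q,y)=\langle e^{\eta E_0}e^{\eta F_0}\rangle$ in $\CC((q))[[\eta]]$. Let $\mathfrak n$ be the pronilpotent Lie algebra of series $\sum_{j\ge1}\eta^jY_j$, with $Y_j\in\widehat\fg\otimes\cO$, that are invariant under $(\eta,t)\mapsto(-\eta,-t)$. Then $e^{\eta E_0}e^{\eta F_0}=e^Y$ with $Y\in\mathfrak n$.

By \eqref{eq:cyc}, we may replace $e^Y$ by $e^Xe^Ye^{-\kappa(X)}$ for any $X\in\mathfrak n$ without changing the trace. For $X=\eta^jX_j$, this changes $Y$ by $\eta^j(1-\kappa)X_j$ modulo $\eta^{j+1}$. Roots satisfy $0<|\hgt\alpha|<h$, so $1-\kappa$ is invertible over $\cO$ on every $\fg'_\alpha\otimes t^i$ except $\fg'_0\otimes1$. Proceeding order by order in $\eta$, we reach $Y=\xi+cK$, where $\xi$ takes values in $\fg'_0$. Both $\xi$ and $c$ are even in $\eta$. Now apply \eqref{eq:cartan}, noting that $K$ acts by $1$.
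\end{proof}

\subsection{Collapsing the fibres}

For nested Hilbert schemes we need a relative form of the substitution $q_i=\zeta$. Over $\CC$ it also follows from \cite[\S1 and Theorem 2]{Nak}.

\begin{proposition}\label{prop:collapse}
Let $Y\to\Hilb^m(R)$ be a morphism of varieties. For $v_0=m$, let $Y_v$ be its fibre product with $\Hilb^v(A)$. Then
\[ \chi(Y)=\sum_{v_0=m}\chi(Y_v)\,\zeta^{\hgt\bar v}. \]
\end{proposition}

\begin{proof}
We first show that $f=\sum_v\chi(Y_v)e^{-\bar v}\in\ZZ[Q]$ is $W$-invariant. Fix $i\ne0$. For a submodule $J$, let $J^-$ be the intersection of the kernels of all maps $J\to S_i$. Then $J^-e_0=Je_0$, and $g_i(J^-)=0$ because $\Ext^1(S_i,S_i)=0$. Conversely, let $J'\in\Hilb^v(A)$ satisfy $g_i(J')=0$. The $J$ with $J^-=J'$ correspond to the subspaces of $\Hom(S_i,P/J')$. By Lemma~\ref{lem:euler}, this space has dimension $-\lambda_i(v)=(\bar v,\alpha_i)$. So $f$ is an integer combination of the elements $e^{-\bar v}(1+e^{\alpha_i})^{(\bar v,\alpha_i)}$, which are invariant under the $i$-th reflection.

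It follows that $f$ is the character of a finite-dimensional virtual representation $U$ of $G_{\rm ad}$. For $k_0=0$, a pair $J'\subset J$ counted by $N(v,k)$ has $J'e_0=Je_0$. Let $t_Y(v,k)$ be the Euler characteristic of the pullback to $Y$ of the variety of these pairs. The proof of Proposition~\ref{prop:rec} shows that $t_Y$ satisfies \eqref{eq:rec} at $u=1$, for $v_0=m$ and $k_0=0$. So does the trace of $\prod_{i\ge1}E_i^{(k_i)}F_i^{(k_i)}$ on the weight space $U_{-\bar v}$. The two agree for $k=0$, so they are equal. By \eqref{eq:diag},
\[ f(a)=\sum_{v,k}(-1)^{|k|}\,t_Y(v,k). \]
The right side is the Euler characteristic of the locus $g_1=\dots=g_n=0$ in $\bigsqcup_vY_v$, which is $\chi(Y)$ by Lemma~\ref{lem:lift}. Finally, $a$ is conjugate to $\zeta^\rho$, which is conjugate to its inverse under $w_0$.
\end{proof}

\section{Nested Hilbert schemes}\label{sec:nested}

\subsection{Arbitrary gaps}

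In this subsection $[Y]\in\ZZ[u]$ denotes the virtual Poincar\'e polynomial. By the \emph{series} of a collection of varieties $Y_v\to\Hilb^v(A)$ we mean $\sum_v[Y_v]\LL^{-d(v)}\bq^v$. By Proposition~\ref{prop:init}, the series of the $\Hilb^v(A)$ themselves is
\[ \Theta=\Phi\sum_{\gamma\in Q}q^{(\gamma,\gamma)/2}\bq^\gamma,\qquad \Phi=(q)_\infty^{-n}\prod_{m\ge1}(1-\LL^{-1}q^m)^{-1}. \]
For $\beta\in\ZZ^{n+1}$, let $\mathsf T_\beta$ be the substitution $\bq^v\mapsto\LL^{(\beta,v)}\bq^v$. It fixes $q$ and $\Phi$. Let $\cM$ be the span of all $\mathsf T_\beta\Theta$ over the ring
\[ \QQ(u)\bigl[\,q_i^{\pm1},\ (1-u^j\bq^\nu)^{-1}\ :\ 0\le i\le n,\ j\in\ZZ,\ 0\ne\nu\in\NN^{n+1}\bigr]. \]
It is stable under every $\mathsf T_\beta$. By a \emph{family} of $A$-modules or $R$-modules we mean a vector bundle on a variety with an action of a finite-dimensional quotient of that algebra.

\begin{lemma}\label{lem:fam}
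Let $N$ be a family of $A$-modules over $Y$ with dimension vector $\nu$. Let $\mathsf A(N)$ be the series of the triples $(z,J,\varphi)$ with $z\in Y$ and $\varphi\in\Hom(N_z,P/J)$. Then $\mathsf A(N)\in\cM$.
\end{lemma}

\begin{proof}
Let $\mathsf A'(N)$ be the series of the triples with $\varphi$ injective. Define $\mathsf B(N)$ and $\mathsf B'(N)$ in the same way from all maps and from surjective maps $J\to N_z$. We prove by induction on $|\nu|$ that all four series lie in $\cM$. For $\nu=0$ they equal $[Y]\Theta$.

Let $\nu\neq 0$. Sorting maps by their kernels expresses $\mathsf A-\mathsf A'$ as a finite sum of series $\mathsf A'(N')$, where $N'$ runs over the universal families of proper quotients of $N$. So $\mathsf A\equiv\mathsf A'$ modulo $\cM$. Sorting by images gives $\mathsf B\equiv\mathsf B'$.

The operator $\Xi=u^{(\nu,\nu)-2\nu_0}\bq^\nu\mathsf T_\nu$ preserves $\cM$ and sends $\LL^{-d(v)}\bq^v$ to $\LL^{-d(v+\nu)}\bq^{v+\nu}$. A surjection $J\to N_z$ with kernel $J'$ is the same datum as an injection $N_z\to P/J'$ with image $J/J'$. Hence $\mathsf A'=\Xi\mathsf B'$. Lemma~\ref{lem:euler} gives $\mathsf B=\LL^{\nu_0}\mathsf T_{-\nu}\mathsf A$. Therefore
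\[ \mathsf A\equiv\Xi\mathsf B=u^{(\nu,\nu)}\bq^\nu\,\mathsf A\pmod{\cM}. \]
So $\mathsf A$ lies in $\cM$, and then so do the other three series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}(1)]
Let $N$ be a family of $R$-modules over $Y$. By adjunction,
\[ \Hom_R(N_z,R/Je_0)=\Hom_A(N_z\otimes_RP,\,P/J). \]
After stratifying $Y$, the modules $N_z\otimes_RP$ form families of $A$-modules. So the series of all maps $N_z\to R/Je_0$ lies in $\cM$, by Lemma~\ref{lem:fam}. Sorting by kernels and using induction on the length, we see that the series of injective maps lies in $\cM$ as well.

Put $l=l_r$, and fix a flag in $\Bbbk^l$ whose subspaces have codimensions $l_1,\dots,l_r$. Take for $Y$ the variety of $R/\fm^l$-module structures on $\Bbbk^l$ that preserve the flag. An injection $N_z\to R/Je_0$ determines a chain $I_0\supset\dots\supset I_r=Je_0$ and a basis of $I_0/I_r$ adapted to it, and conversely. The adapted bases form a Zariski locally trivial principal bundle under the stabilizer of the flag. Dividing by the class of this group, we find that the series $\mathsf S$ of the fibre products
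\[ \Hilb^{v_0-l,\bl}(R)\times_{\Hilb^{v_0}(R)}\Hilb^v(A) \]
lies in $\cM$.

Use $q,q_1,\dots,q_n$ as variables. Clearing denominators, we get an identity in $\QQ[u^{\pm1},q_1^{\pm1},\dots,q_n^{\pm1}]((q))$ of the form
\[ \mathsf d\cdot\mathsf S/\Phi=\sum_\beta \mathsf c_\beta\sum_{\gamma\in Q}\LL^{(\beta,\gamma)}q^{(\gamma,\gamma)/2}\bq^\gamma . \]
Here the outer sum is finite, the $\mathsf c_\beta$ are Laurent polynomials, and $\mathsf d$ is a product of a nonzero polynomial in $u$ and of factors $1-u^j\bq^\nu$. Keep $q$, and substitute $u=e^\varepsilon$ and $q_1=\dots=q_n=\zeta e^{M\varepsilon}$ for a large integer $M$. A factor of $\mathsf d$ with $\nu_0>0$ becomes a unit of $\cO[[\varepsilon]]$. Every other factor becomes a nonzero element of $\CC[[\varepsilon]]$. So $\mathsf d$ becomes invertible in $\cO((\varepsilon))$.

Divide by $\mathsf d$ and take the coefficient of $\varepsilon^0$. On the right we obtain $\sum_\gamma p(\gamma)\zeta^{\hgt\gamma}q^{(\gamma,\gamma)/2}$ for a polynomial $p$ over $\cO$. On the left we obtain $(q)_\infty^{n+1}q^lZ_R^{\bl}(q)$, by Proposition~\ref{prop:collapse}.
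\end{proof}

\subsection{A gap of one point}

Write $E_0=F_\theta\otimes t$ and $F_0=E_\theta\otimes t^{-1}$, where $E_\theta,F_\theta$ are root vectors for $\pm\theta$ with $(E_\theta,F_\theta)=1$. Decompose $E_\theta=\sum_{\alpha}Y_\alpha$ according to \eqref{eq:roots}. The next statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:coef}
For $\alpha\in\Delta$ we have $(F_\theta,Y_\alpha)=c_\alpha$. Moreover, $(F_\theta,\Ad(a)^mE_\theta)$ equals $1$ for $m=0$ and $m=h$, and vanishes for $0<m<h$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:nested}(2)]
Over $\Hilb^m_g(R)$, the nested Hilbert scheme is a $\mathbb P^{g-1}$-bundle. So $Z_R^{(1)}(q)$ is the coefficient of $y$ in $Z_R(q,y)$, which is $(q)_\infty^{-1}\langle E_0F_0\rangle$. By \eqref{eq:cyc}, for $\alpha\in\Delta\cup\{0\}$,
\[ (1-\zeta^{\hgt\alpha}q)\,\bigl\langle E_0\,(Y_\alpha\otimes t^{-1})\bigr\rangle=\bigl\langle[E_0,Y_\alpha\otimes t^{-1}]\bigr\rangle=\bigl\langle[F_\theta,Y_\alpha]\bigr\rangle+(F_\theta,Y_\alpha)\langle1\rangle . \]
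The component of $[F_\theta,Y_\alpha]$ in $\fg'_0\cong\fh\cong\fh^*$ is $-(F_\theta,Y_\alpha)\,\alpha$. By \eqref{eq:cartan} we may therefore take
\[ p_{(1)}(\gamma)=\sum_{\alpha\in\Delta\cup\{0\}}(F_\theta,Y_\alpha)\,\frac{1-(\alpha,\gamma)}{1-\zeta^{\hgt\alpha}q}. \]
The part that does not involve $\gamma$ is $\sum_{m\ge0}(F_\theta,\Ad(a)^mE_\theta)\,q^m$. Propositions~\ref{prop:order} and~\ref{prop:coef} now give the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}(3)]
Put $q=e^{2\pi\sqrt{-1}z}$ and
\[ \vartheta=\sum_\gamma\zeta^{\hgt\gamma}q^{(\gamma,\gamma)/2},\qquad \vartheta_\alpha=\sum_\gamma(\alpha,\gamma)\,\zeta^{\hgt\gamma}q^{(\gamma,\gamma)/2}. \]
Linear functions are harmonic. By the transformation law of theta series \cite[\S2]{Shi}, the $\vartheta_\alpha/\vartheta$ are therefore meromorphic modular forms of weight one on a principal congruence subgroup, say of level $N$.

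Suppose that the quotient in (3) is rational. By (2), so is $r(q)=\sum_\alpha c_\alpha(1-\zeta^{\hgt\alpha}q)^{-1}\vartheta_\alpha/\vartheta$. Clearing denominators gives a finite relation $\sum_jq^j(f_j-r_j)=0$. Here the $f_j$ have weight one, and $\sum_jr_jq^j$ is the product of $r(q)$ and a nonzero polynomial. Fix a general $z$ and evaluate the relation at $zx$, where $x=1/(kNz+1)$ and $k\in\ZZ$. We get
\[ \sum_je^{2\pi\sqrt{-1}\,jzx}\bigl(f_j(z)-r_jx\bigr)=0 . \]
These values of $x$ accumulate at $0$, so the identity holds for all $x$. Hence all $r_j$ vanish, and $r=0$. By (2), the coefficient of $q$ in $Z_R^{(1)}$ is then $1$. But this coefficient is $\dim\fm/\fm^2=3$.
\end{proof}

\appendix

\section{Matrix coefficients on the Steinberg section}\label{app}

We work in $G$, with the notation of \ref{sub:St}. For $\tau\in H$, let $b_\tau$ be the element of the Steinberg section with the same image in $H/W$. For a dominant weight $\lambda$, let $v_\lambda$ be a highest weight vector of the irreducible representation. For an endomorphism $x$ of that representation, let $[x]_\lambda$ be the coefficient of $v_\lambda$ in $xv_\lambda$. We write $[x]_i$ when $\lambda$ is the fundamental weight $\omega_i$.

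If $\tau$ is regular, then $b_\tau=g\tau g^{-1}$ with $g$ unique modulo $H$. For $\mu\in W\lambda$ put
\[ \varphi_\mu(\tau)=[\,g\,\mathrm{pr}_\mu\,g^{-1}]_\lambda, \]
where $\mathrm{pr}_\mu$ is the projection onto the weight space of $\mu$. This is a regular function on the regular locus of $H$, and $w\varphi_\mu=\varphi_{w\mu}$ for $w\in W$. For dominant $\lambda$ we have $\varphi_\lambda=[g]_\lambda[g^{-1}]_\lambda$, which is multiplicative in $\lambda$.

Put $r_m=[b_\tau^m]_\theta=(F_\theta,\Ad(b_\tau)^mE_\theta)$ for $m\in\ZZ$. Then
\begin{equation}\label{eq:r}
r_m-r_{m-1}=\sum_{\alpha\in\Delta}\varphi_\alpha\,\tau^{m\alpha}(1-\tau^{-\alpha}),\qquad r_0=1,\qquad r_{-1}=0 .
\end{equation}
The last equality follows from \eqref{eq:red}, since a Coxeter element does not fix $\theta$.

\begin{lemma}\label{lem:prod}
For $\alpha\in\Delta$ we have $\varphi_\alpha=\prod_{(\alpha,\beta)>0}(1-\tau^{-\beta})^{-(\alpha,\beta)}$, where $\beta$ runs over roots.
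\end{lemma}

In the language of Kirillov--Reshetikhin characters, this is a case of the Mukhin--Young product formula, which Lee \cite{Lee} approached through a relation of the type \eqref{eq:QQ}. For the $Q$-system \eqref{eq:Q} on the Steinberg section, see \cite[\S2.3]{FL}. We include a direct proof.

\begin{proof}
\emph{Step 1: the $Q$-system.} By \cite[Theorem 1.17]{FZ}, the $2\times2$ block of $x\in G$ on the span of $v_{\omega_i}$ and $F_iv_{\omega_i}$ has determinant $\prod_{j\sim i}[x]_j$, where $j$ runs over the neighbours of $i$. The off-diagonal entries of $b_i$ are $1$ and $-1$, so
\[ [xb_i]_i\,[b_ix]_i-[x]_i\,[b_ixb_i]_i=\prod_{j\sim i}[x]_j . \]
Write $b=b_\tau=b'b_ib''$ and take $x=b''b^{m-1}b'$. The function $[\ ]_j$ is unchanged by left or right multiplication by $b_k$ for $k\ne j$. We obtain
\begin{equation}\label{eq:Q}
[b^m]_i^2-[b^{m-1}]_i\,[b^{m+1}]_i=\prod_{j\sim i}[b^m]_j .
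\end{equation}
For very general $\tau$, the sequences $m\mapsto\tau^{m\mu}$ are linearly independent. Compare their coefficients for $\mu=2\omega_i-\alpha_i=\sum_{j\sim i}\omega_j$:
\begin{equation}\label{eq:QQ}
\varphi_{\omega_i}\,\varphi_{s_i\omega_i}\,(1-\tau^{\alpha_i})(1-\tau^{-\alpha_i})=\prod_{j\sim i}\varphi_{\omega_j}.
\end{equation}
If one $\varphi_{\omega_j}$ vanished identically, then all of them would, by \eqref{eq:QQ}. This would contradict \eqref{eq:r}.

\emph{Step 2: zeros and poles.} For every weight $\mu$, consider the nonzero rational function
\[ \psi_\mu=\varphi_\mu\prod_{(\mu,\beta)>0}(1-\tau^{-\beta})^{(\mu,\beta)}. \]
The assignment $\mu\mapsto\psi_\mu$ is $W$-equivariant, and it is multiplicative on dominant weights. Since $s_i$ permutes the positive roots other than $\alpha_i$, relation \eqref{eq:QQ} becomes $\psi_{\omega_i}\cdot s_i\psi_{\omega_i}=\prod_{j\sim i}\psi_{\omega_j}$. So the homomorphism on the weight lattice defined by $\omega_i\mapsto\psi_{\omega_i}$ is $W$-equivariant. It must therefore equal $\mu\mapsto\psi_\mu$.

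For a prime divisor $Z\subset H$, the order $o(\mu)$ of $\psi_\mu$ along $Z$ is thus linear in $\mu$. If $Z$ meets the regular locus, then $o\ge0$ everywhere, so $o=0$. Otherwise $\tau^\beta=1$ on $Z$ for some root $\beta$. The reflection in $\beta$ fixes $Z$, so $o(\beta)=0$. Let $\mu\in W\lambda$ be orthogonal to $\beta$. A weight $\mu'\ne\mu$ with $\tau^{\mu'}=\tau^\mu$ on $Z$ lies in $\mu+\QQ\beta$. It is longer than $\mu$, so it does not occur in the representation. Hence $\tau^\mu$ is a simple eigenvalue of $b_\tau$ at the generic point of $Z$, and its spectral projector is regular there. So $o\ge0$ on $\beta^\perp$, and again $o=0$.

\emph{Step 3: normalization.} We have shown that each $\psi_\mu$ is a constant times a character of $H$. By $W$-equivariance, the character is $\tau^{N\mu}$ for a fixed integer $N$, and the constant is $1$ on the root lattice. So \eqref{eq:r} becomes
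\begin{equation}\label{eq:diff}
r_m-r_{m-1}=\chi_{m+N},\qquad \chi_j=\sum_{\alpha\in\Delta}\tau^{j\alpha}\prod_{(\alpha,\beta)>0}(1-\tau^{-\beta})^{-1}.
\end{equation}
By localization, $\chi_j$ is the equivariant Euler characteristic of the $j$-th power of the hyperplane bundle on the closed orbit in $\mathbb P(\fg)$. This orbit has dimension $2h-3$, and its canonical bundle is the power $1-h$. By Borel--Weil, Kodaira vanishing and Serre duality, $\chi_j$ is the irreducible character of highest weight $j\theta$ for $j\ge0$, it vanishes for $1-h<j<0$, and $\chi_{1-h-j}=-\chi_j$. Since $\chi_N=r_0-r_{-1}=1$, we get $N=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coef}]
We have $a^{-1}=b_\tau=g\tau g^{-1}$, where $g$ is the element fixed in \ref{sub:char} and $\tau^{\beta}=\zeta^{-\hgt\beta}$. Then $(F_\theta,Y_\alpha)=\varphi_\alpha(\tau)=c_\alpha$ by Lemma~\ref{lem:prod}. Also $(F_\theta,\Ad(a)^mE_\theta)=r_{-m}$. Equation \eqref{eq:diff} with $N=0$ gives $r_{-1}=\dots=r_{1-h}=0$ and $r_{-h}=-\chi_{1-h}=1$.
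\end{proof}

\end{document}
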